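\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\OEpi}{\mathsf{OEpi}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Homog}{\mathsf{Homog}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ce}{\mathsf{cr}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathsf{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
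\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Polynomial functors by finite differences]{The classification of polynomial functors in Weiss calculus by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnes, K\k{e}dziorek and Taggart identified the spectrum-valued $d$-polynomial functors of Weiss calculus with diagrams of spectra indexed by orthogonal epimorphisms between inner product spaces of dimension at most $d$. We give a short proof from the definitions, by induction along one fibre sequence. It shows that taking cross-effects is an equivalence on all spectrum-valued functors, and that polynomial degree becomes a condition on support. No polynomial approximations or enriched $\infty$-categories are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$. Write $\Vect$ for the $\infty$-category whose objects are the finite-dimensional inner product spaces over $\kk$ and whose mapping spaces are the Stiefel manifolds of linear isometric embeddings. Weiss calculus~\cite{Weiss} studies a functor $F\colon\Vect\to\Sp$ by comparing it with polynomial functors, so it is natural to ask for a concrete description of these.

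For the Goodwillie calculus of functors from pointed spaces to spectra, Dwyer and Rezk gave such a description in terms of finite sets and surjections; see~\cite{AroneChing}. For Weiss calculus, Malin and Taggart~\cite{MT} gave one in terms of coalgebras over a comonad. Barnes, K\k{e}dziorek and Taggart~\cite{BKT} then found the counterpart of the Dwyer--Rezk theorem. It involves the category $\OEpi=\Vect^{\op}$ of orthogonal epimorphisms and its full subcategory $\OEpi_{\leq d}$ on the spaces of dimension at most $d$. Their main theorem is the second assertion below.

\begin{introthm}\label{A}
Taking cross-effects defines an equivalence
\[
\ce\colon\Fun(\Vect,\Sp)\xrightarrow{\ \simeq\ }\Fun(\OEpi,\Sp).
\]
For every $d\geq0$ it induces an equivalence
\[
\Poly^{\leq d}(\Vect,\Sp)\simeq\Fun(\OEpi_{\leq d},\Sp).
\]
\end{introthm}

The proof in~\cite{BKT} works inside the category of $d$-polynomial functors. It uses that Weiss's approximation $P_d$ is a smashing localization, and it applies the Schwede--Shipley theorem twice in the setting of spectrally enriched $\infty$-categories. It also relies on the computation in~\cite[Example 5.7]{Weiss}, both to see that the generators are polynomial and to identify the maps between them.

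We avoid all of these by proving the first assertion, which does not mention degree. The model is Newton's table of differences: a sequence is determined by its iterated differences at $0$, and it is polynomial of degree at most $d$ when those of order greater than $d$ vanish. The rule for filling in the table becomes a fibre sequence (Lemma~\ref{lem:difference}). Induction along it shows that $\ce$ preserves colimits, is conservative and detects degree (Lemma~\ref{lem:table}). A second induction along it shows that the unit of an adjunction is invertible on generators (Lemma~\ref{lem:spheres}). There we need only an abstract equivalence, since a short argument about rings then shows that the canonical map is one. No theorem of Weiss calculus is assumed.

The other two theorems of~\cite{BKT} follow in a few lines each. The second of them is the stable form of Weiss's classification~\cite[Theorem 7.3]{Weiss}.

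\begin{introthm}\label{B}
Restriction to the spaces of dimension at most $d$ is an equivalence $\Poly^{\leq d}(\Vect,\Sp)\simeq\Fun(\Vect_{\leq d},\Sp)$, whose inverse is left Kan extension.
\end{introthm}

\begin{introthm}\label{C}
The assignment $\Theta\mapsto(\Theta\wedge S^{\kk^d\otimes(-)})_{h\Aut(\kk^d)}$ is an equivalence from $\Sp^{B\Aut(\kk^d)}$ to the $\infty$-category of $d$-homogeneous functors.
\end{introthm}

Much of the raw material is due to others. The sphere functors are the generators used in~\cite{BKT}, and our equivalence is given by the same functor as theirs. Malin and Taggart~\cite{MT}, following a conjecture of Behrens, already treat these functors as the characters of a Fourier transform. The geometry is Weiss's: Lemma~\ref{lem:corep} is a case of results in~\cite[\S\S4--5]{Weiss}, Lemma~\ref{lem:difference} is a form of~\cite[Proposition 2.2]{Weiss}, and the mapping spectra of Lemma~\ref{lem:spheres} are known from~\cite[Example 5.7]{Weiss} and~\cite[Theorem 3.2]{ADL}. We prove each of these directly. Building every degree from the unit sphere functor is also the viewpoint of Anel, Biedermann, Finster and Joyal~\cite{ABFJ}. Induction with a shift functor is standard for $\mathsf{FI}$-modules~\cite{CE}, where the Fourier transform of Sam and Snowden~\cite{SS} is an analogue of Theorem~\ref{A}. The argument about rings is a variant of the fact that a monad isomorphic to the identity has invertible unit~\cite[Lemma A1.1.1]{Johnstone}. What we add is the passage to all functors and the resulting proof.

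\section{Polynomial functors}

We write $\Hom$ for mapping spectra, and we do not distinguish a pointed space from its suspension spectrum. Smash products of functors are formed objectwise. Put
\[
h_U=\Sigma^\infty_+\Vect(U,-),\qquad y_W=\Sigma^\infty_+\Vect(-,W),
\]
so that $\Hom(h_U,F)\simeq F(U)$ by the Yoneda lemma.

\begin{definition}
A functor $F\colon\Vect\to\Sp$ is \emph{$d$-polynomial} if
\[
F(V)\longrightarrow\lim_{0\neq U\subseteq\kk^{d+1}}F(V\oplus U)
\]
is an equivalence for all $V$. As in~\cite{Weiss}, the limit is a homotopy limit over the topological poset of non-zero subspaces. These functors span the full subcategory $\Poly^{\leq d}(\Vect,\Sp)$ of $\Fun(\Vect,\Sp)$.
\end{definition}

Let $L(U,V)$ be the real vector space of $\kk$-linear maps $U\to V$. It is covariant in both variables: embeddings $f\colon U\to U'$ and $g\colon V\to V'$ act by the injection $\varphi\mapsto g\varphi f^*$, where $f^*$ is the adjoint. We use it as the meaning of $U\otimes V$, which allows us to treat the three fields together.

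\begin{definition}
The \emph{sphere functor} $\Sph_U\colon\Vect\to\Sp$ is given by $\Sph_U(V)=S^{L(U,V)}$. The \emph{cross-effects} of $F$ form the functor
\[
\ce F\colon\OEpi\longrightarrow\Sp,\qquad \ce F(U)=\Hom(\Sph_U,F).
\]
The \emph{shift} of $F$ is $\sh F=F(-\oplus\kk)$.
\end{definition}

We have $\Sph_0=h_0$, and hence $\ce F(0)\simeq F(0)$. Additivity of $L$ and the natural real isomorphisms $L(\kk,V)\cong V$ and $L(U,\kk)\cong U$ give
\begin{equation}\label{eq:spheres}
\Sph_\kk(V)\cong S^V,\qquad \Sph_{U\oplus\kk}\cong\Sph_\kk\wedge\Sph_U,\qquad \sh\,\Sph_U\cong S^U\wedge\Sph_U,
\end{equation}
naturally in $U$ and $V$. The first lemma connects the two definitions.

\begin{lem}\label{lem:corep}
The fibre of $F(0)\to\lim_{0\neq U\subseteq\kk^n}F(U)$ is $\ce F(\kk^n)$. Consequently, $F$ is $d$-polynomial if and only if $\ce(\sh^mF)(\kk^{d+1})\simeq0$ for all $m\geq0$.
\end{lem}

\begin{proof}
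By the Yoneda lemma the limit is $\Hom(\Sigma^\infty_+B,F)$, where $B(W)$ is the homotopy colimit of the spaces $\Vect(U,W)$. Explicitly, $B(W)$ is the realisation of the simplicial space whose $p$-simplices are flags $0\neq U_0\subseteq\dots\subseteq U_p\subseteq\kk^n$ together with an embedding $g\colon U_p\to W$. Let $\pi_i$ be the orthogonal projection onto $U_i$. The formula
\[
(U_0,\dots,U_p,g;\,t_0,\dots,t_p)\longmapsto g\circ\textstyle\sum_it_i\pi_i
\]
defines a natural map from $B(W)$ to the unit sphere of $L(\kk^n,W)$ in the operator norm. By polar decomposition and the spectral theorem, every point of that sphere has a unique such expression with a strictly increasing flag and all $t_i>0$. So the map is a continuous bijection from a compact space to a Hausdorff space, and thus a homeomorphism. The cofibre of $\Sigma^\infty_+B\to h_0$ is therefore $\Sph_{\kk^n}$, which proves the first claim. For the second, apply the first to $F(\kk^m\oplus-)\simeq\sh^mF$.
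\end{proof}

The rest of the argument rests on the following fibre sequence.

\begin{lem}\label{lem:difference}
For each $U$ there is a fibre sequence, natural in $F$,
\[
\Hom(\Sph_{U\oplus\kk},F)\longrightarrow\Hom(\Sph_U,F)\xrightarrow{\ \sh\ }\Hom(\sh\,\Sph_U,\sh F).
\]
By~\eqref{eq:spheres} it may be written as
\begin{equation}\label{eq:difference}
\ce F(U\oplus\kk)\longrightarrow\ce F(U)\longrightarrow\Omega^U\ce(\sh F)(U).
\end{equation}
\end{lem}

\begin{proof}
The functor $\Vect\to\Vect_{\kk/}$ sending $V$ to the inclusion $\kk\to V\oplus\kk$ is an equivalence. It is essentially surjective because orthogonal complements exist. It is fully faithful because the fibre bundle $\Vect(V\oplus\kk,W\oplus\kk)\to\Vect(\kk,W\oplus\kk)$ has fibre $\Vect(V,W)$ over the inclusion.

Thus $\sh$ is restriction along the left fibration $p\colon\Vect_{\kk/}\to\Vect$, which is classified by $\Vect(\kk,-)$. Left Kan extension along a left fibration is computed by colimits over the fibres. So the counit $p_!p^*G\to G$ is the map $h_\kk\wedge G\to G$ that collapses $\Vect(\kk,V)$ to a point. As $\Vect(\kk,V)$ is the unit sphere of $V$, we obtain a cofibre sequence
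\[
p_!p^*G\longrightarrow G\longrightarrow\Sph_\kk\wedge G.
\]
Take $G=\Sph_U$ and apply $\Hom(-,F)$.
\end{proof}

\begin{lem}\label{lem:table}
The functor $\ce$ preserves colimits and is conservative. A functor $F$ is $d$-polynomial if and only if $\ce F$ vanishes on all spaces of dimension greater than $d$.
\end{lem}

\begin{proof}
Evaluation at $0$ and $\sh$ preserve colimits. By~\eqref{eq:difference} and induction on $\dim U$, so does $F\mapsto\ce F(U)$.

Now fix $F$ and put $c_{n,m}=\ce(\sh^mF)(\kk^n)$. By~\eqref{eq:difference},
\begin{equation}\label{eq:table}
\text{if two of }c_{n+1,m},\ c_{n,m},\ c_{n,m+1}\text{ vanish, then so does the third.}
\end{equation}
For any $d\geq-1$, consider the two conditions
\[
\text{(a) } c_{d+1,m}\simeq0\text{ for all }m\geq0,\qquad\qquad
\text{(b) } c_{n,0}\simeq0\text{ for all }n>d.
\]
Each of them implies that $c_{n,m}\simeq0$ for all $n>d$ and $m\geq0$: use~\eqref{eq:table} and induction on $n$ for (a), and induction on $m$ for (b). So they are equivalent. For $d\geq0$ this is the claim about degree, by Lemma~\ref{lem:corep}. For $d=-1$ it says that $F\simeq0$ if and only if $\ce F\simeq0$, since $c_{0,m}\simeq F(\kk^m)$. As $\ce$ is exact, it is conservative.
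\end{proof}

\section{The classification of polynomial functors}

It remains to compute the cross-effects of the sphere functors. For fixed $U$, let $E_U\colon\Vect\to\Sp$ be the functor $W\mapsto\Hom(\Sph_U,\Sph_W)$. Let $\alpha_U\colon h_U\to E_U$ be the transformation corresponding to the identity of $\Sph_U$.

\begin{lem}\label{lem:spheres}
The map $\alpha_U$ is an equivalence for every $U$.
\end{lem}

\begin{proof}
For $U=0$ both sides are constant at the sphere spectrum and $\alpha_0$ is the identity. Assume that $\alpha_U$ is an equivalence, and put $U'=U\oplus\kk$.

We first show that $E_{U'}$ is abstractly equivalent to $h_{U'}$. Let $\gamma_W$ be the vector bundle over $\Vect(U,W)$ with fibre $f(U)^\perp$ at $f$, and let $T(W)=\Th(\gamma_W)$ be its Thom space. The unit sphere bundle of $\gamma_W$ is $\Vect(U',W)$, so there is a cofibre sequence
\begin{equation}\label{eq:gysin}
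h_{U'}\longrightarrow h_U\xrightarrow{\ z\ }T
\end{equation}
in which $z$ is the zero section. There is also a natural homeomorphism
\[
S^U\wedge T(W)\cong S^W\wedge\Vect(U,W)_+,\qquad(u,f,w)\longmapsto(f(u)+w,f).
\]
Hence we have equivalences, natural in $W$,
\[
T(W)\simeq\Hom(S^U,S^W)\wedge h_U(W)\simeq\Hom(S^U,S^W)\wedge E_U(W)\simeq\Hom(\sh\,\Sph_U,\sh\,\Sph_W).
\]
The first comes from the homeomorphism and the second is $\alpha_U$. The third is the smash product of maps, using~\eqref{eq:spheres}; it is an equivalence because $S^U$ and $S^W$ are spheres. For $W=U$, these equivalences take $z(\id_U)$ successively to $\id_{S^U}\wedge\id_U$, to $\id_{S^U}\wedge\id_{\Sph_U}$, and to the identity of $\sh\,\Sph_U$.

Lemma~\ref{lem:difference} with $F=\Sph_W$ now becomes a fibre sequence $E_{U'}\to h_U\to T$. Its second map takes $\id_U$ to $z(\id_U)$, because the functor $\sh$ preserves identities. By the Yoneda lemma that map is homotopic to $z$. Comparison with~\eqref{eq:gysin} gives an equivalence $\beta\colon h_{U'}\to E_{U'}$.

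We next deduce that $\alpha_{U'}$ is an equivalence. Consider the rings
\[
A=\pi_0h_{U'}(U')=\mathbb{Z}[\pi_0\Aut(U')],\qquad R=\pi_0E_{U'}(U')=\pi_0\Hom(\Sph_{U'},\Sph_{U'}).
\]
The ring $A$ is commutative, since $\Aut(U')$ has at most two components. The map $\alpha_{U'}$ induces a ring homomorphism $A\to R$. The resulting left $A$-module structure on $R$ is the one given by the functoriality of $E_{U'}$, as both are postcomposition. So $R$ is a free left $A$-module on the element $e=\beta(\id_{U'})$. Write $1=r\cdot e$ and $e^2=s\cdot e$ with $r,s\in A$. Then
\[
e=(r\cdot e)e=r\cdot e^2=rs\cdot e,
\]
so $rs=1$ and $r$ is a unit. The endomorphism $\beta^{-1}\alpha_{U'}$ of $h_{U'}$ takes $\id_{U'}$ to $r$, and is therefore invertible by the Yoneda lemma.
\end{proof}

We use the universal property of presheaves of spectra~\cite[Theorem 5.1.5.6]{HTT}, \cite[Corollary 1.4.4.5]{HA}. For $\mathcal{C}$ small and $\mathcal{D}$ presentable and stable, restriction to the representables $\Sigma^\infty_+\mathcal{C}(-,c)$ identifies colimit-preserving functors $\Fun(\mathcal{C}^{\op},\Sp)\to\mathcal{D}$ with functors $\mathcal{C}\to\mathcal{D}$. The extension of $K\colon\mathcal{C}\to\mathcal{D}$ has right adjoint $X\mapsto\Hom(K(-),X)$.

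\begin{thm}[Theorem~\ref{A}]\label{thm:main}
The functor $\ce\colon\Fun(\Vect,\Sp)\to\Fun(\OEpi,\Sp)$ is an equivalence. Followed by restriction to $\OEpi_{\leq d}$, it gives an equivalence
\[
\Poly^{\leq d}(\Vect,\Sp)\simeq\Fun(\OEpi_{\leq d},\Sp).
\]
\end{thm}

\begin{proof}
By the universal property, $\ce$ has a left adjoint $\Phi$ with $\Phi(y_W)\simeq\Sph_W$. The value at $U$ of the unit $y_W\to\ce\,\Sph_W$ is $\alpha_U(W)$, which is an equivalence by Lemma~\ref{lem:spheres}. Both $\Phi$ and $\ce$ preserve colimits, the latter by Lemma~\ref{lem:table}, and the $y_W$ generate under colimits and desuspensions. So the unit is an equivalence on every object. By a triangle identity, $\ce$ takes the counit to an equivalence. Since $\ce$ is conservative, the counit is an equivalence too.

By Lemma~\ref{lem:table}, the $d$-polynomial functors correspond to the functors on $\OEpi$ that vanish in dimensions greater than $d$. There are no morphisms in $\OEpi$ from a space to one of larger dimension. Left Kan extension along the full inclusion $\OEpi_{\leq d}\subseteq\OEpi$ is therefore extension by zero. It is fully faithful, and its image consists of exactly these functors.
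\end{proof}

\begin{rem}
A remark in~\cite[\S2]{BKT} observes that the subcategory generated by all the sphere functors contains functors that are not polynomial. Theorem~\ref{thm:main} shows that this subcategory is the whole of $\Fun(\Vect,\Sp)$.
\end{rem}

For the two remaining results, write $\langle\mathcal{X}\rangle$ for the localizing subcategory generated by a set $\mathcal{X}$ of objects of a presentable stable $\infty$-category. Write $\mathcal{X}^\perp$ for the class of objects $G$ with $\Hom(X,G)\simeq0$ for all $X\in\mathcal{X}$. We use the standard fact that $F\in\langle\mathcal{X}\rangle$ if and only if $\Hom(F,G)\simeq0$ for all $G\in\mathcal{X}^\perp$.

\begin{thm}[Theorem~\ref{B}]
Left Kan extension $\Fun(\Vect_{\leq d},\Sp)\to\Fun(\Vect,\Sp)$ is fully faithful, and its image is $\Poly^{\leq d}(\Vect,\Sp)$.
\end{thm}

\begin{proof}
Left Kan extension along a full inclusion is fully faithful, and here its image is $\langle h_{\kk^m}\mid m\leq d\rangle$. By Theorem~\ref{thm:main}, the $d$-polynomial functors form $\langle\Sph_{\kk^n}\mid n\leq d\rangle$. It suffices to show that the two generating sets have the same right orthogonal. In the notation of Lemma~\ref{lem:table}, the first is defined by $c_{0,m}\simeq0$ for $m\leq d$ and the second by $c_{n,0}\simeq0$ for $n\leq d$. By~\eqref{eq:table}, each condition is equivalent to the vanishing of all $c_{n,m}$ with $n+m\leq d$.
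\end{proof}

\section{Homogeneous functors}

Let $d\geq1$; for $d=0$, Theorem~\ref{C} is the case $d=0$ of Theorem~\ref{A}. A $d$-polynomial functor $F$ is \emph{$d$-homogeneous} if $\Hom(F,G)\simeq0$ for every $(d-1)$-polynomial $G$. This is the usual condition $P_{d-1}F\simeq0$, since $P_{d-1}$ is the reflection onto $(d-1)$-polynomial functors. Write $\Homog^d(\Vect,\Sp)$ for the full subcategory of $d$-homogeneous functors.

\begin{thm}[Theorem~\ref{C}]
The functor $\Theta\mapsto(\Theta\wedge\Sph_{\kk^d})_{h\Aut(\kk^d)}$ is an equivalence
\[
\Sp^{B\Aut(\kk^d)}\simeq\Homog^d(\Vect,\Sp).
\]
\end{thm}

\begin{proof}
Under Theorem~\ref{thm:main}, the $(d-1)$-polynomial functors correspond to the objects of $\Fun(\OEpi_{\leq d},\Sp)$ that vanish at $\kk^d$. These form $\{y_{\kk^d}\}^\perp$, so the $d$-homogeneous functors correspond to $\langle y_{\kk^d}\rangle$. This is the image of the fully faithful left Kan extension from the full subcategory $B\Aut(\kk^d)\subseteq\OEpi_{\leq d}$ on the object $\kk^d$. That extension sends $\Theta$ to $(\Theta\wedge y_{\kk^d})_{h\Aut(\kk^d)}$. Since $\Phi$ preserves colimits, applying it gives $(\Theta\wedge\Sph_{\kk^d})_{h\Aut(\kk^d)}$.
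\end{proof}

\end{document}
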